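# A short proof of the Boyarchenko–Drinfeld theorem on character sheaves on unipotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyarchenko and Drinfeld proved that the $\mathbb L$-packets of character sheaves on a unipotent group in characteristic $p$ are exactly those arising from admissible pairs, and that each packet is the set of simple objects of a modular category. We give a short proof of both results, for all $p$ and for possibly disconnected groups. It does not use Serre duality, Breen's vanishing theorem, the Fourier–Deligne transform on general unipotent groups, or the structure theory of general Heisenberg idempotents.

## 1. Introduction

### 1.1. The theorems

Let $k$ be algebraically closed of characteristic $p>0$, and let $\ell\ne p$ be a prime. As in [BD], varieties and groups are replaced by their perfections, which does not change categories of sheaves. Subgroups are closed, and complexes on subgroups are extended by zero.

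Let $G$ be a unipotent group over $k$, not necessarily connected. Write $D(G)=D^b_c(G,\overline{\mathbb Q}_\ell)$. For a subgroup $P$, write $D_P(G)$ for the category of complexes equivariant under conjugation by $P$. These categories are monoidal under $M*M'=\mu_!(M\boxtimes M')$, where $\mu$ is the multiplication. The unit is $\delta_1$.

An object $e\in D_G(G)$ is a *weak idempotent* if $e*e\cong e$. It is a *closed idempotent* if some arrow $\delta_1\to e$ becomes invertible after convolution with $e$. A nonzero weak (resp. closed) idempotent $e$ is *minimal* if $e*u$ is isomorphic to $0$ or $e$ for every weak (resp. closed) idempotent $u$. Put $eD_G(G)=\{M: e*M\cong M\}$. The *$\mathbb L$-packet* of a minimal closed idempotent $e$ is the set of indecomposable perverse objects of $eD_G(G)$.

A *pair* $(H,L)$ is a connected subgroup $H\subset G$ with a rank one local system $L$ such that $\mu^*L\cong L\boxtimes L$. Let $P$ be the normalizer of the pair, and let $[g,x]=gxg^{-1}x^{-1}$. The pair is *admissible* if the following hold.

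* **(A1)** $P^\circ/H$ is commutative.
* **(A2)** The points $x\in P^\circ(k)$ for which the pullback of $L$ along $P^\circ\to H$, $g\mapsto[g,x]$, is trivial form finitely many $H$-cosets.
* **(A3)** For $g\in G(k)\setminus P(k)$, the local system $L$ and its conjugate ${}^gL$ are not isomorphic on $(H\cap gHg^{-1})^\circ$.

Condition (A2) is the finite-kernel form of the isogeny condition; see [BD, Def. 1.30, Rem. 1.31]. With $\omega_H$ the dualizing complex, put
$$e_L=L\otimes\omega_H\in D_P(P),\qquad f_L=\operatorname{ind}_P^G e_L\in D_G(G).$$

**Theorem A** ([BD, Thms. 1.41 and 1.49]).

(a) *For every admissible pair, $f_L$ is a minimal closed idempotent. Moreover $f_L[-n]$ is perverse for $n=\dim H-\dim G/P$.*

(b) *For every nonzero $M\in D(G)$ there is an admissible pair with $f_L*M\neq0$.*

(c) *Up to isomorphism, the minimal closed idempotents, the minimal weak idempotents, and the objects $f_L$ attached to admissible pairs are the same.*

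**Theorem B** ([BD, Thm. 1.15]). *Let $f\in D_G(G)$ be a minimal closed idempotent, and let $\mathcal M_f^{\rm perv}$ be the category of perverse objects of $fD_G(G)$.*

(a) *$\mathcal M_f^{\rm perv}$ is semisimple abelian with finitely many simple objects. The perverse t-structure induces a t-structure on $fD_G(G)$, and $D^b(\mathcal M_f^{\rm perv})\to fD_G(G)$ is an equivalence.*

(b) *There is an integer $n$ with $0\le n\le\dim G$ such that $f[-n]$ is perverse. The category $\mathcal M_f=\mathcal M_f^{\rm perv}[n]$ is closed under convolution and is a fusion category. The category $fD_G(G)$ is rigid.*

(c) *The canonical braiding and twist make $\mathcal M_f$ a modular ribbon category.*

### 1.2. The known proof

The only proof I know is the original one. Deshpande's extension to solvable groups [De3] follows the same plan. Besides §§2–7 of [BD], that proof uses:

* Boyarchenko's noncommutative Serre duality and his extension theorem for multiplicative local systems [Bo]. The latter rests on Breen's theorem $\operatorname{Ext}^2(\mathbb G_a,\mathbb Q_p/\mathbb Z_p)=0$ [Br].
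* A Fourier–Deligne transform for noncommutative groups, which needs a finiteness theorem of Kamgarpour [Ka].
* A weak semigroupal structure on induction, whose compatibility with braidings is proved by a topological field theory formalism [BD, App. B].
* The analysis of $e_LD_P(P)$ for arbitrary admissible pairs, in [Bo, §8] and [De1].

### 1.3. What is new

The theorems are not new; the contribution is the proof. It uses none of the four ingredients above and no lemma of [BD]. There are four changes.

1. **Pairs are enlarged by one copy of $\mathbb G_a$ at a time.** The extension problem then reduces to Lazard's elementary lemma on polynomial cocycles. Closedness reduces to the fact that a subgroup of $\mathbb G_a$ is finite or everything.
2. **The monoidal structure is put on $M\mapsto e*M$, not on induction.** Compatibility with braidings and twists then follows from naturality.
3. **The induction stops at pairs whose Hecke category lives on a finite group.** Arbitrary admissible pairs are handled afterwards by a splitting argument, without analysing their Hecke categories.
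4. **Modularity is reduced to the case $H=G^\circ$ by passing to $G\times G$.** This replaces the metric groups and crossed braided categories of [De1].

Several ideas are borrowed. The induction is of Clifford–Kirillov type, as in [BD]. The identities of Proposition 5(b) are from [Bo, §5]. The use of adjunction and Artin's theorem in Proposition 5(c), and the proof that $n\geq0$, follow [BD]. Central pairs and their pointed categories appear in [De2, De3]; in [De2] they are studied using Theorems A and B. The passage to $G\times G$ is modelled on Müger's equivalence $\mathcal M\boxtimes\mathcal M^{\rm rev}\simeq Z(\mathcal M)$.

The Mackey theorem [BD, Thm. 1.52] also follows (end of §5). The supplementary results of [BD] on Gauss sums, on the Verdier dual of $f$, and on partial uniqueness of pairs are not treated here.

## 2. Standard facts

We use the six functors and their equivariant versions freely. Fix a smooth model of $G$ and trivialize Tate twists. Then $\omega_H=\overline{\mathbb Q}_\ell[2\dim H]$, compatibly with conjugation.

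**(S1) Unipotent groups.** The group $G$ is nilpotent of $p$-power exponent, and every $G/P$ is affine. A connected unipotent group is an affine space, and its torsors over affine varieties are trivial.

A normal subgroup $Q$ of positive dimension contains a copy of $\mathbb G_a$ that is central in $G$. Indeed, the last nontrivial term of $Q^\circ,[G,Q^\circ],\dots$ is connected and central, and so contains such a copy.

**(S2) Equivariance.** Pullback along $\mathbb A^n\times X\to X$ is fully faithful. Hence $D_{G^\circ}(X)$ is the full subcategory of $D(X)$ of complexes whose two pullbacks to $G^\circ\times X$ are isomorphic. For the same reason, $D_G(X)$ is its $\pi_0(G)$-equivariantization. Invertibility of an equivariant morphism can be checked in $D(X)$.

**(S3) Braiding and twist.** For $M,M'\in D_G(G)$, $m\in M_g$ and $m'\in M'_h$, these are given by
$$\beta(m\otimes m')=gm'\otimes m,\qquad \theta(m)=gm .$$
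The formulas abbreviate the corresponding pullbacks of the equivariant structures. One has $\theta_{M*M'}=\beta^2\circ(\theta_M*\theta_{M'})$, since both sides send $m\otimes m'$ to $ghm\otimes ghm'$. The isomorphism $\beta:M*M'\to M'*M$ is defined for any $M\in D(G)$.

**(S4) Averaging.** For a complex on $S\times G$ with fibres $X_s$, write $\int_S X_s$ for its $!$-pushforward to $G$. By base change, $\int_S$ commutes with taking stalks and with convolution by a fixed complex. It vanishes if all fibres vanish.

Each $X\in D_P(G)$ is the fibre at the base point of a unique $\widetilde X\in D_G(G/P\times G)$. The fibre of $\widetilde X$ at $gP$ is ${}^gX=\delta_g*X*\delta_{g^{-1}}$. Let $\operatorname{av}X=\operatorname{av}_P^GX$ and $\operatorname{Av}X$ be the $!$- and $*$-pushforwards of $\widetilde X$ to $G$. By definition, $\operatorname{ind}_P^G$ is the restriction of $\operatorname{av}$ to $D_P(P)$. Averaging is transitive and satisfies the projection formula
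$$\operatorname{av}(X*M)\cong(\operatorname{av}X)*M\qquad(M\in D_G(G)).\tag{1}$$
The functor $\operatorname{Av}$ is right adjoint to the forgetful functor. The canonical map $\operatorname{av}X\to\operatorname{Av}X$ is adjoint to the restriction to the base point, $r:\operatorname{av}X\to X$.

**(S5) Closed idempotents** [KS, §4.1]. Suppose $\pi:1\to e$ in a monoidal category $\mathcal C$ becomes invertible after multiplication by $e$ on either side. Put $\eta_M=\pi*\mathrm{id}:M\to e*M$. Then $X\in e\mathcal C$ if and only if $\eta_X$ is invertible. For such $X$, composition with $\eta_M$ gives
$$\operatorname{Hom}(e*M,X)=\operatorname{Hom}(M,X).\tag{2}$$
If $\mathcal C$ is braided, then $e\mathcal C$ is monoidal with unit $e$. An object $u\in e\mathcal C$ is then a closed idempotent of $e\mathcal C$ if and only if it is one of $\mathcal C$. Indeed, (2) matches arrows $e\to u$ with arrows $1\to u$, and $\eta_u$ is invertible.

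Four further textbook results are stated where they are used: Lazard's lemma, Artin's theorem, the fact that equivariantization preserves fusion categories, and the transparency criterion for modularity.

## 3. Enlarging a pair along a line

### 3.1. Artin–Schreier normal form

For an affine variety $S$, let $\Lambda(S)\cong H^1(S,\mathbb Q_p/\mathbb Z_p)$ be the group of rank one local systems of $p$-power order, written additively. By the Artin–Schreier sequence, $H^2(S,\mathbb Z/p)=0$, so $\Lambda(S)$ is $p$-divisible. Its $p$-torsion is $\mathcal O(S)/\{a^p-a\}$. Write $\psi(a)$ for the class of a function $a$.

Grade $\mathcal O(S\times\mathbb A^n)=\bigoplus_d\mathcal O_d$ by total degree in the coordinates of $\mathbb A^n$, where $d\in\mathbb Z[1/p]_{\ge0}$. The ring is perfect, so Frobenius maps $\mathcal O_d$ bijectively onto $\mathcal O_{pd}$. Therefore every class that is killed by $p$ and trivial on $S\times0$ equals $\psi(a)$ for a unique
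$$a\in\bigoplus_{d\in\mathbb Z_{>0},\ p\nmid d}\mathcal O_d .$$
We call $a$ its *normal form*. Normal forms commute with base change in $S$ and with linear substitutions in $\mathbb A^n$.

**Lemma 1.** *Let $\lambda\in\Lambda(S\times\mathbb A^n)$ be trivial on $S\times0$. The set $Z$ of points $s$ such that $\lambda$ is trivial on $s\times\mathbb A^n$ is closed, and $\lambda$ is trivial on $Z\times\mathbb A^n$.*

*Proof.* By induction on the order of $\lambda$, we may replace $S$ by the corresponding closed set for $p\lambda$, and so assume $p\lambda=0$. Then $Z$ is the zero set of the coefficients of the normal form. ∎

Let $(H,L)$ be a pair. For a morphism $u:S\to H$, write $L(u)$ for the class of $u^*L$. Multiplicativity says that $L(uv)=L(u)+L(v)$. In particular, $L$ has $p$-power order.

Apply Lemma 1 to $L(ghg^{-1})-L(h)$ on $N_G(H)\times H$. It shows that the normalizer $P$ of the pair is closed, and that
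$$L(gug^{-1})=L(u)\quad\text{for all }g:S\to P,\ u:S\to H.$$
We normalize the $P$-equivariant structure on $L$ to be trivial on the stalk at $1$. Write $(H_0,L_0)\le(H,L)$ if $H_0\subset H$ and $L|_{H_0}\cong L_0$.

### 3.2. Lines

Let $(A,N)$ be an *invariant* pair, meaning that its normalizer is $G$. Let $B\supset A$ be a subgroup with $[G,B]\subset A$. For $S$-points $g$ of $G$ and $b$ of $B$, put
$$\langle g,b\rangle=N([g,b])\in\Lambda(S).$$
This pairing vanishes if either argument lies in $A$. It is biadditive, because $[gh,b]={}^g[h,b]\,[g,b]$ and $[g,bb']=[g,b]\,{}^b[g,b']$.

Call such a $B$ a *line* if $B/A\cong\mathbb G_a$. Let $z:B\to\mathbb G_a$ be the quotient map, and choose a section $s:\mathbb A^1\to B$ with $s(0)=1$.

The class $\langle g,s(t)\rangle\in\Lambda(G\times\mathbb A^1)$ is additive in $t$, so it is killed by $p$. Its normal form $\sum_{p\nmid d}a_d(g)t^d$ is additive in $t$ as well, so only $d=1$ occurs. Hence
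$$\langle g,b\rangle=\psi\big(\varphi_B(g)\,z(b)\big)\tag{3}$$
for a unique function $\varphi_B$ on $G$. By uniqueness, $\varphi_B:G\to\mathbb G_a$ is a homomorphism trivial on $A$. Call $B$ *isotropic* if $\varphi_B(B)=0$.

**Lemma 2.** *If $B$ is an isotropic line, then $N$ extends to a multiplicative local system on $B$.*

*Proof.* Put $\kappa(x,y)=s(x)s(y)s(x+y)^{-1}\in A$ and $c=N(\kappa)\in\Lambda(\mathbb A^2)$. We have
$$\kappa(x,y)\kappa(x+y,v)={}^{s(x)}\kappa(y,v)\,\kappa(x,y+v),\qquad \kappa(x,y)\kappa(y,x)^{-1}=[s(x),s(y)].$$
So $c$ is a 2-cocycle, and it is symmetric by isotropy.

It suffices to find $\lambda\in\Lambda(\mathbb A^1)$ with $c=\partial\lambda:=\lambda(x)+\lambda(y)-\lambda(x+y)$. Indeed,
$$as(x)\,a's(y)=a\;{}^{s(x)}a'\;\kappa(x,y)\,s(x+y),$$
so $N_0(as(x))=N(a)+\lambda(x)$ is then a multiplicative extension.

We show that every symmetric cocycle $c$ is a coboundary, by induction on its order. By induction $pc=\partial\lambda$, and by divisibility $\lambda=p\lambda'$. Subtracting $\partial\lambda'$, we may assume $pc=0$. The normal form of $c$ is then a symmetric cocycle. Raising it to a $p$-power, we get $c=\psi(a)$ for a symmetric cocycle $a\in k[x,y]$.

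Lazard's lemma ([La, Lemme 3]; see also [Se, Ch. VII, §2]) says that every symmetric 2-cocycle in $k[x,y]$ has the form
$$\partial q+\sum_i a_iw^{p^i},\qquad q\in k[x],\quad a_i\in k,\quad w=\frac{x^p+y^p-(x+y)^p}{p}.$$
Now $\psi(\partial q)=\partial\psi(q)$. Also $\psi(a_iw^{p^i})=\psi(w(bx,by))$, where $b^{p^{i+1}}=a_i$.

The Artin–Schreier–Witt cover gives a multiplicative class $\psi_2$ on the Witt group $W_2$, with $\psi_2(0,t)=\psi(t)$. In $W_2$ we have $(x,0)+(y,0)-(x+y,0)=(0,w(x,y))$. So $\psi(w(bx,by))$ is the coboundary of $\psi_2(bx,0)$. ∎

Call a pair $(H,L)$ with normalizer $P$ *central* if it satisfies (A3), if $[P,P^\circ]\subset H$, and if $H$ has finite index in the *radical*
$$K=\{x\in P(k):\ L([x,\cdot\,])=0\text{ in }\Lambda(P^\circ)\}.$$
The radical is a subgroup by biadditivity. Central pairs are clearly admissible.

**Lemma 3.** *An invariant pair $(A,N)$ with no isotropic line is central.*

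*Proof.* Put $K_0=G$. As long as $\dim K_{i-1}/A>0$, use (S1) to choose a line $B_i\subset K_{i-1}$, and put $K_i=K_{i-1}\cap\ker\varphi_{B_i}$. This is a normal subgroup of $G$. Since $B_i$ is not isotropic, $\varphi_{B_i}(B_i)=\mathbb G_a$. Hence $K_{i-1}=B_iK_i$ and $\dim K_i<\dim K_{i-1}$.

The process ends with $K_r/A$ finite and $G=B_1\cdots B_rK_r$. So $G^\circ=AB_1\cdots B_r$, which is central modulo $A$. By (3), the radical lies in $K_r$. ∎

## 4. Idempotents and the Mackey condition

For a pair $(H,L)$, the class of the point $1\in H$ gives an equivariant arrow $\delta_1\to e_L$.

**Lemma 4.** *Let $(H,L)$ be a pair and $e=e_L$.*

(a) *The arrow $\delta_1\to e$ makes $e$ a closed idempotent. A complex $X$ lies in $eD(G)$ if and only if, for every $x$, its pullback along $H\to G$, $h\mapsto hx$, is isomorphic to $L\otimes X_x$.*

(b) *If $(H_0,L_0)\le(H,L)$, the maps $e\to e_{L_0}*e$ and $e\to e*e_{L_0}$ are invertible. If $(H',L')$ is a pair such that $L$ and $L'$ differ on $(H\cap H')^\circ$, then $e_L*e_{L'}=0$.*

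(c) *Let $X\in eD(G)$ be equivariant under conjugation by a connected subgroup $U$. If $X_x\ne0$ and $[U,x]\subset H$, then $L([\,\cdot\,,x])=0$ in $\Lambda(U)$.*

*Proof.* (a) On the coset $Hx$, the complex $e*X$ is the integral over $u\in H$ of $L_{hu^{-1}}\otimes X_{ux}[2\dim H]$. By multiplicativity it has the stated form.

Conversely, if $X$ has that form, then $(e*X)_x=R\Gamma_c(H,\omega_H)\otimes X_x$. The class of a point spans $R\Gamma_c(H,\omega_H)$, since $H$ is an affine space. So $X\to e*X$ is invertible. Apply this, and its left-right mirror image, to $X=e$.

(b) The first claim follows from (a) and its mirror image. It reduces the second claim to the case $H=H'$. In that case the stalks of $e_L*e_{L'}$ on $H$ are shifts of $R\Gamma_c(H,\chi)$, where $\chi=L\otimes L'^{-1}$ is nontrivial. This cohomology vanishes, because $\mathrm{pr}_{1!}\mu^*\chi$ is both constant and isomorphic to $\chi\otimes R\Gamma_c(H,\chi)$.

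(c) The pullback of $X$ along $u\mapsto uxu^{-1}=[u,x]x$ is both constant and isomorphic to $L([u,x])\otimes X_x$. ∎

By (a) and (S2), we have:

> **(†)** The functor $V\mapsto V\otimes(e*\delta_x)$ is an equivalence from finite-dimensional graded vector spaces to the objects of $eD(G)$ supported on $Hx$.

By (b), condition (A3) implies that $e=e_L$ satisfies the *Mackey condition*
$$e*\delta_x*e=0\quad\text{for all }x\notin P.\tag{4}$$

**Proposition 5.** *Let $P\subset G$ be a subgroup, and let $e\in D_P(P)$ be a closed idempotent satisfying (4). Put $f=\operatorname{av}e$ and $RM=e*M$.*

(a) *$R$ is a braided monoidal functor $D_G(G)\to eD_P(P)$ that preserves twists.*

(b) *There are natural isomorphisms $\operatorname{av}RM\cong f*M$ for $M\in D_G(G)$, and $R\operatorname{av}X\cong X$ for $X\in eD_P(P)$. In particular $e*f\cong e$ and $f*f\cong f$. If $e$ is a minimal weak idempotent, so is $f$.*

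(c) *Suppose that $f$ is closed. Then $R$ and $\operatorname{av}$ are inverse equivalences between $fD_G(G)$ and $eD_P(P)$. For $X\in eD_P(P)$, the map $\operatorname{av}X\to\operatorname{Av}X$ is invertible. If $X$ is also perverse, so is $(\operatorname{av}X)[\dim G/P]$.*

*Proof.* (a) By (S3), $e*M\cong e*M*e$. The extension by zero of $M|_{G\setminus P}$ is $\int_{x\notin P}M_x\otimes\delta_x$. By (4), it is killed by $e*(-)*e$. Hence $RM\cong e*M|_P*e$ is supported on $P$.

Since $RM\in eD_P(P)$, the map $RM\to RM*e$ is invertible. Convolving it with $M'$ gives an isomorphism
$$J:R(M*M')\to RM*RM',\qquad J\circ\eta_{M*M'}=\eta_M*\eta_{M'}.$$
By (2), the required compatibilities can be checked after composing with $\eta$. For associativity, both sides become $\eta*\eta*\eta$.

For braidings and twists, factor $\eta_M$ as $M\to M|_P\to RM$. The first arrow is compatible with $\beta$ and $\theta$, since the formulas (S3) for $P$ are the restrictions of those for $G$. The second arrow is a morphism in $D_P(P)$, so it is compatible with them by naturality.

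(b) The first isomorphism is (1). The cone of $r:\operatorname{av}X\to X$ is a shift of $\int_{gP\ne P}{}^gX$. For $g\notin P$, condition (4) gives
$$e*{}^gX\cong e*\delta_g*e*X*\delta_{g^{-1}}=0.$$
So $r$ induces the second isomorphism. Taking $X=e$ gives $e*f\cong e$. Taking $M=f$ then gives $f*f\cong f$.

Suppose that $e$ is minimal weak. Then $f\neq0$. For a weak idempotent $u\in D_G(G)$, the object $Ru$ is a weak idempotent in $eD_P(P)$, so it is $0$ or $e$. Hence $f*u\cong\operatorname{av}Ru$ is $0$ or $f$.

(c) By (b), $f*\operatorname{av}X\cong\operatorname{av}R\operatorname{av}X\cong\operatorname{av}X$. Since $f$ is closed, $f*M\cong M$ naturally on $fD_G(G)$. So (b) gives the equivalence.

For any $M\in D_G(G)$, consider the map
$$\operatorname{Hom}(M,\operatorname{av}X)\to\operatorname{Hom}(M,\operatorname{Av}X)=\operatorname{Hom}_{D_P(G)}(M,X)=\operatorname{Hom}(RM,X).$$
By (S4) and (b), this is the map induced by $R$. Replacing $M$ by $f*M$ does not change its source, by (2). It does not change its target either, since $e\to e*f$ is invertible. For $M\in fD_G(G)$ the map is bijective. By Yoneda's lemma, $\operatorname{av}X\to\operatorname{Av}X$ is invertible.

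If $X$ is perverse, so is $\widetilde X[\dim G/P]$. Artin's theorem [BBD, 4.1.1–4.1.2] says that, for an affine morphism, $*$-pushforward preserves ${}^pD^{\le0}$ and $!$-pushforward preserves ${}^pD^{\ge0}$. Apply both statements to $G/P\times G\to G$. ∎

**Lemma 6.** *Let $(A,N)$ be a central invariant pair with radical $K$, and let $e=e_N$. Let $\mathcal M\subset eD_G(G)$ consist of the objects concentrated in degree $-2\dim A$.*

*Then $\mathcal M$ is a fusion category, and $eD_G(G)$ is the category of finitely supported $\mathbb Z$-graded objects of $\mathcal M$. An object $X$ lies in $\mathcal M$ if and only if $X[-\dim A]$ is perverse. Moreover, $e$ is a minimal weak idempotent.*

*Proof.* By Lemma 4(c), every object of $eD_{G^\circ}(G)$ is supported on $K$. Conversely, $e*\delta_x$ is $G^\circ$-equivariant for $x\in K$. Indeed, $g(ax)g^{-1}={}^ga\,[g,x]\,x$, and $N({}^ga\,[g,x])=N(a)$ on $G^\circ\times A$.

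The group $K/A$ is finite, and $(e*\delta_x)*(e*\delta_y)\cong e*\delta_{xy}$. By (†), $eD_{G^\circ}(G)$ is therefore the category of graded objects of a fusion category $\mathcal P$. The simple objects of $\mathcal P$ are the invertible objects $e*\delta_x$ for $x\in K/A$. They become perverse after the shift $[-\dim A]$.

By (S2), $eD_G(G)$ is the category of graded objects of $\mathcal M=\mathcal P^{\pi_0(G)}$. In characteristic zero, the equivariantization of a fusion category by a finite group is a fusion category [DGNO, §4].

The length of the underlying object in $eD_{G^\circ}(G)$ is multiplicative under convolution. So a nonzero weak idempotent $u\in eD_G(G)$ has length one, and is therefore invertible. Then $u*u\cong u$ gives $u\cong e$. ∎

## 5. Proof of Theorem A

**Proposition 7.** *Let $(A,N)$ be an invariant pair, and let $M\in D(G)$ satisfy $(e_N*M)_1\ne0$. Then there is a central pair $(H,L)\ge(A,N)$ such that $(e_L*M)_1\ne0$ and $f_L$ is a closed idempotent.*

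*Proof.* We use induction on $\dim G/A$. If there is no isotropic line, take $(H,L)=(A,N)$, by Lemma 3.

Otherwise let $B$ be an isotropic line and put $\varphi=\varphi_B$. Let $N_0$ be an extension of $N$ to $B$, given by Lemma 2. Consider the family of pairwise distinct extensions
$$N_t(b)=N_0(b)+\psi(t\,z(b)),\qquad t\in\mathbb A^1 .$$
The complex $R\Gamma_c(\mathbb A^1,\psi(tz))$ is $0$ for $z\neq0$ and $\overline{\mathbb Q}_\ell[-2]$ for $z=0$. Hence
$$\int_{\mathbb A^1}e_{N_t}\cong e_N.\tag{5}$$
So $(e_{N_t}*M)_1\ne0$ for some $t$. Changing the choice of $N_0$, we may assume that $t=0$.

By (3),
$$N_0(gbg^{-1})=N_0(b)+\psi(\varphi(g)z(b)).$$
So the normalizer of $(B,N_0)$ is $G_1=\ker\varphi$. The pair satisfies (A3), because $B$ is normal.

The same formula shows that the family $(N_t)$ on $\mathbb A^1\times B$ is equivariant for the action $g(t,b)=(t-\varphi(g),gbg^{-1})$. Normalize its equivariant structure along $b=1$. Then (5) is $G$-equivariant. The orbit of $t=0$ is $\varphi(G)\cong G/G_1$, so
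$$f_0:=\operatorname{av}_{G_1}^Ge_{N_0}=\int_{\varphi(G)}e_{N_t}.$$

*The idempotent $f_0$ is closed.* If $\varphi(G)=\mathbb G_a$, then $f_0\cong e_N$ by (5). Otherwise $\varphi(G)$ is finite and $f_0=\bigoplus_{t\in\varphi(G)}e_{N_t}$. The summands are mutually orthogonal by Lemma 4(b). So the sum of the arrows $\delta_1\to e_{N_t}$, which is $G$-equivariant, becomes invertible after convolution with $f_0$.

Now apply the induction hypothesis to $G_1$, $(B,N_0)$ and $M|_{G_1}$. We obtain a central pair $(H,L)\ge(B,N_0)$ of $G_1$, with normalizer $P\subset G_1$. It satisfies $(e_L*M)_1\ne0$, and $f_1=\operatorname{av}_P^{G_1}e_L$ is closed.

For $g\notin G_1$, the local systems $L$ and ${}^gL$ already differ on $B$. So $P$ is also the normalizer of $(H,L)$ in $G$, and $(H,L)$ is a central pair of $G$.

By (1) and Lemma 4(b), $f_1$ lies in $e_{N_0}D_{G_1}(G_1)$. By Proposition 5, $\operatorname{av}_{G_1}^G$ is a monoidal equivalence from this category to $f_0D_G(G)$. By (S5), $f_L=\operatorname{av}_{G_1}^Gf_1$ is a closed idempotent. ∎

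*Proof of Theorem A.* Call $f'\in D_G(G)$ *standard* if it is a closed idempotent of the form $f_L$ for a central pair. By Lemma 6 and Proposition 5(b), a standard idempotent is minimal weak. It is therefore also minimal closed.

**Step 1.** *For every nonzero $M\in D(G)$ there is a standard $f'$ with $f'*M\ne0$.*

After a right translation we may assume $M_1\ne0$. Proposition 7, applied to the trivial pair, gives a standard $f'=f_L$ with $e_L*M\ne0$. Since $e_L\cong e_L*f'$, we get $f'*M\neq0$. This proves (b).

**Step 2.** *Every minimal closed or minimal weak idempotent $u$ is standard.*

Choose a standard $f'$ with $f'*u\ne0$. Minimality of both gives $u\cong f'*u\cong f'$.

**Step 3.** *For every admissible pair $(H,L)$, the object $f_L$ is standard.*

Put $e=e_L$. Choose a standard $f'$ with $e*f'\ne0$. Let $C$ be the cone of the arrow $\delta_1\to f'$, so that $f'*C=0$. The induced map $\alpha:e\to e*f'$ is nonzero, because it becomes an isomorphism of nonzero objects after convolution with $f'$.

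By Proposition 5(a), $e*f'$ lies in $eD_P(P)$. By (A1), (A2) and Lemma 4(c), its support meets $P^\circ$ in finitely many $H$-cosets. So its restriction to $H$ is a direct summand, and $\alpha$ factors through this summand.

By (†), the summand is $V\otimes e$, and $\alpha$ is given by a nonzero vector of $V$. Hence $\alpha$ is split injective in $D(G)$. Therefore $e*C$ is a direct summand of $e*f'*C=0$. Since $e*C$ is the cone of $\alpha$, the map $\alpha$ is invertible. By (1),
$$f_L=\operatorname{av}e\cong\operatorname{av}(e*f')\cong f_L*f'.$$
By Proposition 5(b), $f_L$ is a nonzero weak idempotent. Since $f'$ is minimal weak, we conclude that $f_L\cong f'$.

Steps 2 and 3 prove (c) and the first assertion of (a). Finally, $e_L[-\dim H]$ is perverse, so Proposition 5(c) gives the second assertion of (a). ∎

**Remark.** Let $e\in D_P(P)$ be any minimal closed idempotent satisfying (4). By Theorem A(c) and Proposition 5(b), $\operatorname{ind}_P^Ge$ is a minimal closed idempotent. So all of Proposition 5 applies to $e$. This gives the Mackey theorem [BD, Thm. 1.52].

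## 6. Proof of Theorem B

### Parts (a) and (b)

By Step 2, $f=f_L$ for a central pair $(H,L)$ with normalizer $P$. Proposition 5 gives a braided monoidal equivalence $e_LD_P(P)\simeq fD_G(G)$. It preserves twists, commutes with shifts, and preserves perversity up to the shift $[\dim G/P]$.

Put $n=\dim H-\dim G/P$. By Lemma 6, $fD_G(G)$ is the category of finitely supported graded objects of a fusion category whose objects become perverse after the shift $[-n]$. That fusion category is therefore $\mathcal M_f$. In particular, every object is the direct sum of its shifted perverse cohomology objects, and there are no morphisms between different degrees.

This gives all of (a) and (b) except the inequality $n\ge0$. For that, note that $\delta_1$ and $f[-n]$ are perverse and $\operatorname{Hom}(\delta_1,f)\neq0$. Perverse sheaves have no negative Ext groups, so $n\geq0$.

For (c), the same equivalence reduces us to the situation of Lemma 6. We keep its notation: $(A,N)$ is a central invariant pair with radical $K$, and $\mathcal M=\mathcal M_e$.

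### The twist is a ribbon structure

By (S3), it remains to show that the scalars $\theta_X$ and $\theta_Y$ agree when $X\in\mathcal M$ is simple with dual $Y$.

The stalk $(Y*X)_1$ is the integral over $x\in K$ of $Y_{x^{-1}}\otimes X_x$. By Lemma 4(a), the integrand is constant on each $A$-coset. Choosing coset representatives, we get
$$(Y*X)_1=\bigoplus_{x\in K/A}Y_{x^{-1}}\otimes X_x\,[-2\dim A].$$
The element $x$ acts on the summand indexed by $x$ as $\theta_Y^{-1}\theta_X$. It acts trivially on the stalk of $e$ at $1$. The evaluation map $Y*X\to e$ is equivariant and nonzero on some summand. Hence $\theta_X=\theta_Y$.

### Modularity

An object is *transparent* if its double braiding with every object is the identity. A ribbon fusion category over $\overline{\mathbb Q}_\ell$ is modular if and only if every transparent object is a sum of copies of the unit ([Mü]; [DGNO, Prop. 3.7]). Let $X\in\mathcal M$ be transparent.

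**Case 1: $A=G^\circ$.** Then $K=G$. By (†), the objects of $\mathcal M$ supported on $A$ are the objects $e\otimes W$, where $W$ is a representation of $G/A$. Their twist is trivial.

For $Y\in\mathcal M$ we have $Y*(e\otimes W)=Y\otimes W$. By the twist identity in (S3), the double braiding acts on the stalk $Y_y\otimes W$ as $1\otimes y$.

First take $Y=X$ and let $W$ be the regular representation. This shows that $X$ is supported on $A$, so $X=e\otimes W'$ for some $W'$.

Next take $W=W'$ and $Y=\operatorname{av}_A^G(e*\delta_y)$, whose stalk at $y$ is nonzero. This shows that every $y\in G$ acts trivially on $W'$. So $X$ is a sum of copies of $e$.

**Case 2: the general case.** The pair $(A\times A,N\boxtimes N^{-1})$ is a central invariant pair of $G\times G$. Let $\tilde e=e_N\boxtimes e_{N^{-1}}$ be its idempotent. Define a larger pair by
$$H=\{(ag,g):a\in A,\ g\in G^\circ\},\qquad L(ag,g)=N(a).$$
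The subgroup $H$ is normal because $[G,G^\circ]\subset A$. The local system $L$ is multiplicative because $N$ is invariant.

The pullback of $L$ under conjugation by $(x,y)$ is
$$N(xagx^{-1}\,yg^{-1}y^{-1})=N(a)+\langle xy^{-1},g\rangle .$$
So the normalizer of $(H,L)$ is $P=\{(x,y):xy^{-1}\in K\}$. Since $K/A$ is finite, $P^\circ=H$. Thus $(H,L)$ is a central pair, and Case 1 applies to $e_L\in D_P(P)$.

By (1) and Lemma 4(b), $f_L*\tilde e\cong f_L$. Since $\tilde e$ is minimal weak, $f_L\cong\tilde e$. By Proposition 5 and Case 1, every transparent object of $\mathcal M_{\tilde e}$ is a sum of copies of $\tilde e$.

We claim that $X\boxtimes e_{N^{-1}}$ is transparent in $\mathcal M_{\tilde e}$. Let $Y\in\mathcal M_{\tilde e}$ and $y\in G(k)$. The restriction $Y^y=Y|_{G\times\{y\}}$ is a shift of an object of $\mathcal M$. The restriction of $(X\boxtimes\delta_1)*Y$ to $G\times\{y\}$ is $X*Y^y$. By the formula for $\beta$, the double braidings correspond under this identification.

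So the double braiding on the shifted sheaf $(X\boxtimes\delta_1)*Y$ is the identity on every stalk, and hence is the identity. The map $X\boxtimes\delta_1\to X\boxtimes e_{N^{-1}}$ becomes invertible after convolution with $Y$. The claim follows by naturality of $\beta$.

Thus $X\boxtimes e_{N^{-1}}$ is a sum of copies of $\tilde e$. Restricting to $G\times\{1\}$ shows that $X$ is a sum of copies of $e$. This completes the proof of Theorem B. ∎
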